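\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\en}[1]{\left|#1\right|_{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Index theorem and sharp exponential trichotomy for linear
Hamiltonian PDEs without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $\partial_tu=JLu$, where $J$ is antisymmetric and $L$ is bounded and
symmetric with finite Morse index. The index theorem and the exponential
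trichotomy of Lin and Zeng assume a spectral gap for $L$ and a compatibility
condition between $J$ and $\ker L$. We show that the index formula, written
for the dual operator, holds for every well-posed system in a Banach space.
The trichotomy holds in the original phase space under one resolvent
condition, which needs no gap and contains their setting, with a sharper and
optimal polynomial rate on the center space. For general well-posed systems we
give a necessary and sufficient condition for the trichotomy, and in Hilbert
spaces we show that it fails for some $J$ whenever $L$ has no gap. We also
determine the exact order of growth on the center space. In the energy norm it
is comparable, at every time, to the size of the resolvent on finitely many
rays, with constants depending only on the Morse index. In the setting of Lin
and Zeng, linear stability turns out to be equivalent to the Kreiss resolvent
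condition.
\end{abstract}

\tableofcontents

\section{Introduction}

The linearization of a Hamiltonian PDE at a steady or traveling wave often
has the form
\begin{equation}\label{E:ham}
\partial_tu=JLu,\qquad u\in X,
\end{equation}
where $J$ is antisymmetric and the energy $\langle L\cdot,\cdot\rangle$ is a
bounded symmetric form with finite Morse index $n^-(L)$. For such systems Lin
and Zeng \cite[Theorems 2.2 and 2.3]{LZ} proved the index formula
\begin{equation}\label{E:index}
k_r+2k_c+2k_i^{\le0}+k_0^{\le0}=n^-(L)
\end{equation}
and an exponential trichotomy $X=E^u\oplus E^c\oplus E^s$ with
\begin{equation}\label{E:LZ}
\|e^{tJL}|_{E^c}\|\le C(1+|t|)^{2(n^-(L)-\dim E^u)+1}.
\end{equation}
They take $X$ to be a Hilbert space and $J^*=-J$, and they make two further
assumptions. The first, (H2.b), is a spectral gap: $L$ is uniformly positive
on a complement of its kernel and its negative directions. The second, (H3),
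relates $\ker L$ to the domain of $J$. We determine what remains true without
these assumptions, and we replace \eqref{E:LZ} by the true order of growth.

\medskip
\textit{* Background: the spectral gap.} Formula \eqref{E:index} extends
earlier counts such as \cite{KKS,CP} and rests on Pontryagin's invariant
subspace theorem \cite{Po}. The gap is missing, for instance, for
Schr\"odinger waves with nonzero conditions at infinity and for solitary waves
of limiting speed. For a special class of $J$, \cite[Theorem 2.7]{LZ} restores
it by passing to a larger phase space, and the conclusions then refer to that
space. Chiron \cite[Appendix B]{Ch} proved a spectral mapping theorem that
applies to gapless problems of Schr\"odinger type. The closest abstract work is
by Azizov, Denisov and Philipp \cite{ADP}. They treat definitizable products of
self-adjoint operators for which both orders of the product have nonempty
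resolvent set. They show that the nonreal spectrum is finite and construct a
spectral function. The condition in Proposition \ref{P:R}(b) below is theirs,
and the resolvent formula used with it goes back to \cite{HKM}. The later
results \cite{LZ2,CCDV} keep a uniform positivity assumption.

\medskip
\textit{* Background: growth and the resolvent.} For $N\times N$ matrices the
Kreiss matrix theorem bounds $\sup_{t\ge0}\|e^{tA}\|$ by $eN$ times
$\sup_{\re\lambda>0}\re\lambda\,\|(\lambda-A)^{-1}\|$; see \cite{LT,Sp}. In a
Hilbert space the passage from the resolvent to the semigroup costs up to one
power of $t$ \cite{RV}. A finite Kreiss constant gives $O(t^{1-\varepsilon})$
for some $\varepsilon>0$ \cite{Ar}, and it allows growth $t^\gamma$ for every
$\gamma<1$ \cite{EZ}. Kreiss bounds that use the inertia of an indefinite form
appear, for $J$-selfadjoint matrices, in \cite{NN}, and we do not claim that
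idea. Here the generator is skew-adjoint and unbounded, and the group may grow.

\medskip
\textbf{Index theorem.} Formula \eqref{E:index} holds for every well-posed
system if one counts generalized eigenvectors of $(JL)^*$ with finite energy
(Theorem \ref{T:index}). In the setting of \cite{LZ} these are the usual
indices. In general the count with eigenvectors of $JL$ is false. We complete
$X$ in the energy norm, an idea found in \cite{Lax} and
\cite[Section 10]{LZ}. The count in the completion is classical, and our task
is to bring it back to $X$.

\medskip
\textbf{Exponential trichotomy.} Under a resolvent condition (R), the system is
well-posed and has a trichotomy in $X$ itself (Theorem \ref{T:tri}). The
exponent in \eqref{E:LZ}, which involves the sum of the indices on the
imaginary axis, is replaced by one that involves their maximum. One would like
to drop (R) and assume only well-posedness. This is impossible for
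\emph{every} gapless $L$ on a Hilbert space. The exact condition is an
inequality of the type used by Lasota and Yorke \cite{LY}
(Theorem \ref{T:iff}).

\medskip
\textbf{Exact growth on the center space.} The indices and the Jordan structure
do not determine the growth: with $n^-(L)=1$ and no Jordan chain, every rate
$t^\gamma$, $0<\gamma<2$, occurs. The resolvent does determine it, with no loss
in the energy norm (Theorem \ref{T:kreiss}). When $L$ has a gap and a kernel,
the loss in the norm of $X$ is the power $3/2$, and this power is optimal
(Theorem \ref{T:32}). The proofs use definitizing functions, as in
\cite{La}, and a trace inequality that takes the place of Spijker's lemma.

\medskip
Two limitations remain. The Morse index must be finite. Also, when there is no
gap, we find the exact growth only in the energy norm; in the norm of $X$ we
have the upper bound of Theorem \ref{T:tri}.

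Section \ref{S:main} states the results. Sections \ref{S:energy}--\ref{S:tri}
contain the proofs, Section \ref{S:ex} the examples that show sharpness, and
Section \ref{S:pde} two classes of PDEs.

\section{Main results}\label{S:main}

\subsection{Set-up}

Let $X$ be a real Banach space. Throughout the paper we assume:
\begin{enumerate}
\item[(\textbf{S1})] $J:X^*\supset D(J)\to X$ is linear, and
$\langle f,Jg\rangle=-\langle g,Jf\rangle$ for $f,g\in D(J)$.
\item[(\textbf{S2})] $L:X\to X^*$ is bounded and symmetric. The maximal
dimension $n^-(L)$ of a subspace on which $\langle L\cdot,\cdot\rangle$ is
negative definite is finite.
\end{enumerate}
Put $A=JL$, with $D(A)=\{u: Lu\in D(J)\}$, and
$R_A(\lambda)=(\lambda-A)^{-1}$. Note that $\ker L\subset\ker A$. We call
\eqref{E:ham} \emph{well-posed} if $A$ generates a $C^0$ group $T(t)$. We say
that $L$ has a \emph{gap} if $\ran L$ is closed. In a Hilbert space this is
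equivalent to (H2) of \cite{LZ}. Spaces are complexified when needed. The
pairing is extended bilinearly, and we write $[u,v]=\langle Lu,\bar v\rangle$.

Fix real vectors $e_1,\dots,e_{n^-(L)}$ with $[e_i,e_j]=-\delta_{ij}$. The form
is nonnegative on their $L$-orthogonal complement. Hence
\begin{equation}\label{E:seminorm}
\en{u}^2=[u,u]+2\sum_j|[u,e_j]|^2
\end{equation}
defines a Hilbert seminorm with kernel $\ker L$, the \emph{energy seminorm}. It
satisfies
\begin{equation}\label{E:basic}
|[u,v]|\le\en{u}\en{v},\qquad \en{u}\le C\|u\|,\qquad \|Lu\|\le C\en{u}.
\end{equation}
Another choice of the $e_j$ gives an equivalent seminorm.

Let $Y$ be the completion of $X/\ker L$ for $\en{\cdot}$, and let
$\iota:X\to Y$ be the natural map. On $Y$ we have $[y,z]=(\Sigma y,z)_Y$, where
$\Sigma$ is the reflection that reverses the vectors $\iota e_j$. Thus $Y$ is a
Pontryagin space of index $n^-(L)$. We also write $\en{\cdot}$ for the operator
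norm on $Y$. The adjoint $S^+$ with respect to $[\cdot,\cdot]$ has the same
norm as $S$.

The condition that replaces (H2.b) and (H3) is the following.
\begin{enumerate}
\item[(\textbf{R})] $A$ is densely defined, and there is $\lambda_0\neq0$ with
$\pm\lambda_0\in\rho(A)$ such that $\|AR_A(\lambda_0)u\|\le C\en{u}$ for all
$u\in X$.
\end{enumerate}

\begin{proposition}\label{P:R}
Each of the following implies \textup{(R)}.
\begin{enumerate}
\item[(a)] $L$ has a gap and \eqref{E:ham} is well-posed.
\item[(b)] $X$ is reflexive, $J^*=-J$, and $LJ$ has nonempty resolvent set (for
example, $J$ is bounded).
\item[(c)] $X$ is a Hilbert space and $J^*=-J$. There is a bounded symmetric
$Q:X\to X^*$ such that $L+Q$ is uniformly positive and $QJ$ is bounded.
\end{enumerate}
\end{proposition}

\begin{remark}
Hypotheses (H1--3) of \cite{LZ} imply (a), by \cite[Proposition 12.1]{LZ}.
Hypotheses (B1--4) of \cite[Theorem 2.7]{LZ} imply (c) in the original space.
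In the notation used there, take $Q=aQ_0$ with $a$ large, and note that
$Q_0J=-\mathbb J^*$.
\end{remark}

\subsection{The index theorem}

We say that $f\in X^*$ has \emph{finite energy} if
$|\langle f,u\rangle|\le C\en{u}$ for all $u$. In that case there is a unique
$y\in Y$ with $\langle f,\bar u\rangle=[y,\iota u]$ for all $u$. We write
\[
f=L_Yy,\qquad \langle L^{-1}f,f\rangle:=[y,y].
\]
If $f=Lu$, this number is $[u,u]$. In a Hilbert space, finite energy means
$f\in\ran|L|^{1/2}$, and $L^{-1}$ is understood through the spectral theorem.

For a well-posed system put
\[
E_\lambda=\bigcup_k\ker(A-\lambda)^k,\qquad
F_\lambda=\Big\{f\in\bigcup_k\ker(A^*+\lambda)^k:\ f\text{ has finite energy}\Big\}.
\]
For $\mu\in\R$, let $k^{\le0}(i\mu)$ be the maximal dimension of a subspace of
$F_{i\mu}$ on which $\langle L^{-1}f,f\rangle\le0$. Define
\[
k_r=\sum_{\lambda>0}\dim F_\lambda,\quad
k_c=\sum_{\re\lambda,\,\im\lambda>0}\dim F_\lambda,\quad
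k_i^{\le0}=\sum_{\mu>0}k^{\le0}(i\mu),\quad k_0^{\le0}=k^{\le0}(0).
\]

\begin{theorem}\label{T:index}
Suppose that \eqref{E:ham} is well-posed.
\begin{enumerate}
\item[(i)] The index formula \eqref{E:index} holds.
\item[(ii)] If $k_r+k_c>0$, in particular if $n^-(L)-k_0^{\le0}$ is odd, then
$\en{T(t)u}$ and $\|T(t)u\|$ grow exponentially for all $u$ outside a proper
closed subspace. Otherwise $\en{T(t)u}$ grows at most polynomially.
\item[(iii)] Under \textup{(R)}, $L:E_\lambda\to F_\lambda$ is a bijection for
every $\lambda\ne0$. If $L$ has a gap, then $L:E_0/\ker L\to F_0$ is also a
bijection, and all the indices are those of \cite{LZ}.
\end{enumerate}
\end{theorem}

The restrictions in (iii) cannot be removed; see Subsection \ref{SS:count}.

\subsection{Exponential trichotomy}

An \emph{exponential trichotomy} is a decomposition
$X=E^u\oplus E^c\oplus E^s$ into closed $T(t)$-invariant subspaces with two
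properties. First, $E^u$ and $E^s$ are finite dimensional, and the eigenvalues
of $A$ on them have positive and negative real parts, respectively. Second,
$\|T(t)|_{E^c}\|\le C_\eta e^{\eta|t|}$ for every $\eta>0$.

\begin{theorem}\label{T:tri}
Assume \textup{(R)}. Then \eqref{E:ham} is well-posed and has an exponential
trichotomy with the following properties.
\begin{enumerate}
\item[(i)] $\dim E^u=\dim E^s=k_r+2k_c$. The form $[\cdot,\cdot]$ vanishes on
$E^u$ and on $E^s$ and is non-degenerate on $E^u\oplus E^s$. The space $E^c$ is
the $L$-orthogonal complement of $E^u\oplus E^s$.
\item[(ii)] For all $t\in\R$,
\begin{equation}\label{E:N}
\|T(t)|_{E^c}\|\le C(1+|t|)^N,\qquad
N=\max\Big\{2k_0^{\le0}+1,\ 2\max_{\mu>0}k^{\le0}(i\mu)\Big\}.
\end{equation}
\item[(iii)] The same decomposition and estimates hold in $D(A^k)$ with the
graph norm, for each $k\ge1$.
\end{enumerate}
\end{theorem}

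The exponent in \eqref{E:LZ} equals $4k_i^{\le0}+2k_0^{\le0}+1$. So $N$ is
never larger, and it is strictly smaller whenever $k_i^{\le0}>0$. It is
attained for every choice of the indices (Subsection \ref{SS:N}).

\begin{theorem}\label{T:iff}
\textup{(i)} A well-posed system has an exponential trichotomy if and only if
for every $\eta>0$ there are $\tau,C>0$ such that
\begin{equation}\label{E:LY}
\|T(\pm\tau)u\|\le e^{\eta\tau}\|u\|+C\en{u},\qquad u\in X.
\end{equation}
\textup{(ii)} Let $X$ be a Hilbert space and let $L$ be any operator satisfying
\textup{(S2)} that has no gap. Then there is $J=-J^*$ such that $JL$ is bounded
and has no exponential trichotomy.
\end{theorem}

Thus, in a Hilbert space, the trichotomy holds for all $J$ that make the system
well-posed exactly when $L$ has a gap. Without a gap, some condition linking
$J$ to $L$ is unavoidable.

\subsection{Exact growth on the center space}

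A well-posed system induces a group $U(t)=e^{tB}$ on $Y$, and $Y$ always has a
trichotomy $Y^u\oplus Y^c\oplus Y^s$ (Section \ref{S:energy}). Let $P$ be the
projection onto $Y^c$, and let
\[
m=2k_i^{\le0}+k_0^{\le0},\qquad
\Lambda=\{0\}\cup\{\mu\in\R:k^{\le0}(i\mu)>0\}.
\]
The set $\Lambda$ has at most $m+1$ elements. For $\re\lambda\neq0$ write
$R(\lambda)=(\lambda-B|_{Y^c})^{-1}P$. For $t>0$ define
\[
M(t)=\sup_{|s|\le t}\en{U(s)P},\qquad
K(t)=\sup_{\re\lambda\ge1/t}\re\lambda\,\en{R(\lambda)},
\]
\[
K_\Lambda(t)=\max_{\mu\in\Lambda}\ \sup_{\ep\ge1/t}\ \ep\en{R(\ep+i\mu)}.
\]

\begin{theorem}\label{T:kreiss}
Suppose that \eqref{E:ham} is well-posed. For all $t>0$,
\begin{gather}
M(t)\le 2e(1+8m)K(t),\label{E:kreiss}\\
C_m^{-1}K_\Lambda(t)\le M(t)\le C_mK_\Lambda(t),\label{E:exact}\\
M(rt)\le16^m(1+2mr)^{2m}M(t)\qquad(r>0),\label{E:doubling}
\end{gather}
where $C_m$ depends only on $m$. The linear dependence on $m$ in
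\eqref{E:kreiss} is optimal.
\end{theorem}

If $L$ has a gap and $\ker L=\{0\}$, then $Y=X$ with an equivalent norm, so
\eqref{E:exact} gives the exact order of $\sup_{|s|\le t}\|T(s)|_{E^c}\|$. The
next theorem allows an arbitrary kernel. Put
\[
K_X(t)=\sup_{|\re\lambda|\ge1/t}|\re\lambda|\,\|(\lambda-A|_{E^c})^{-1}\|.
\]

\begin{theorem}\label{T:32}
Suppose that $L$ has a gap and \eqref{E:ham} is well-posed. Then
\begin{equation}\label{E:32}
\sup_{|s|\le t}\|T(s)|_{E^c}\|\le C\,K_X(t)^{3/2},\qquad t>0,
\end{equation}
where $C$ depends only on $L$ and $\en{P}$. For such a constant the exponent
$3/2$ is optimal, even when $n^-(L)=\dim\ker L=1$. In particular, $T(t)$ is
bounded on $\R$ if and only if $\sigma(A)\subset i\R$ and
$\sup_{\re\lambda\ne0}|\re\lambda|\,\|R_A(\lambda)\|<\infty$.
\end{theorem}

\section{The energy space}\label{S:energy}

We use the following known facts. They are Theorems 2.2, 2.3 and 5.1 of
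\cite{LZ} in the case of an invertible energy, applied to
$B=(B\Sigma)\Sigma$. They go back to \cite{Po}; see also \cite{La}. Here
$E_\lambda(B)$ is the generalized eigenspace, and $n^{\le0}(Z)$ is the maximal
dimension of a nonpositive subspace of $Z$.

\begin{theorem}\label{T:known}
Let $Y$ be a real Pontryagin space of index $\kappa$ and let $B^+=-B$. Then $B$
generates a $C^0$ group $U(t)$ that preserves $[\cdot,\cdot]$, and the
following hold.
\begin{enumerate}
\item[(a)] There is an invariant decomposition $Y=Y^u\oplus Y^c\oplus Y^s$. The
spaces $Y^u$ and $Y^s$ are the sums of the $E_\lambda(B)$ with $\re\lambda>0$
and $\re\lambda<0$, and they have the same finite dimension. The form vanishes
on each of them and is non-degenerate on their sum, whose orthogonal complement
is $Y^c$. On $Y^c$ the group grows at most polynomially.
\item[(b)] $\displaystyle \dim Y^u+2\sum_{\mu>0}n^{\le0}(E_{i\mu}(B))
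+n^{\le0}(E_0(B))=\kappa$.
\item[(c)] Nonpositive subspaces of $Y$ have dimension at most $\kappa$. There
is one of dimension $\kappa$ that lies in $D(B)$ and is invariant under $B$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:U}
If \eqref{E:ham} is well-posed, there is a $C^0$ group $U(t)$ on $Y$ with
$U(t)\iota=\iota T(t)$. Its generator $B$ satisfies $B^+=-B$, and
$B\iota u=\iota Au$ for $u\in D(A)$.
\end{lemma}

\begin{proof}
By (S1), $[Au,v]=-[u,Av]$ on $D(A)$, so $T(t)$ preserves $[\cdot,\cdot]$. By
\eqref{E:seminorm} and \eqref{E:basic},
\[
\en{T(t)u}^2=[u,u]+2\sum_j|[u,T(-t)e_j]|^2
\le\Big(1+2\sum_j\en{T(-t)e_j}^2\Big)\en{u}^2 .
\]
Hence $T(t)$ induces a locally bounded group on $Y$. This group is strongly
continuous on the dense set $\iota X$, and therefore on $Y$. Finally,
$U(t)^+=U(-t)$ gives $B^+=-B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:R}]
(a) Since $\ran L$ is closed,
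\begin{equation}\label{E:gap}
\operatorname{dist}(u,\ker L)\le C\|Lu\|\le C\en{u}.
\end{equation}
For large $\lambda_0$ we have $\pm\lambda_0\in\rho(A)$, and the bounded
operator $AR_A(\lambda_0)$ vanishes on $\ker L$. This gives (R). We note for
later use that \eqref{E:gap} also shows that $\iota$ is onto.

(b) Take $\lambda\in\rho(LJ)\setminus\{0\}$. By the closed graph theorem,
$H=J(\lambda-LJ)^{-1}$ is bounded. Given $u$, let $v=\lambda^{-1}(u+HLu)$. Then
$Lv=(\lambda-LJ)^{-1}Lu\in D(J)$ and $Av=HLu=\lambda v-u$. If $Aw=\lambda w$,
then $(\lambda-LJ)Lw=0$, so $Lw=0$ and $w=0$. Thus $\lambda\in\rho(A)$ and
$AR_A(\lambda)=HL$. The estimate in (R) follows from \eqref{E:basic}. The
operator $LJ$ is closed and densely defined, and $(LJ)^*=-A$. Hence $A$ is
densely defined and $-\lambda\in\rho(A)$.

(c) The operator $(L+Q)J$ is skew-adjoint on $X^*$ for the inner product
$\langle f,(L+Q)^{-1}g\rangle$. Since $LJ$ is a bounded perturbation of it, (b)
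applies.
\end{proof}

\begin{lemma}\label{L:R}
Assume \textup{(R)}, and write $AR_A(\lambda_0)=\mathcal C\iota$ with
$\mathcal C:Y\to X$ bounded. Then \eqref{E:ham} is well-posed. The operator
$\hat A=\mathcal C(\lambda_0-B):D(B)\to X$ satisfies $\iota\hat A=B$, and
\begin{equation}\label{E:lift}
v\in X,\ \iota v\in D(B)\quad\Longrightarrow\quad v\in D(A),\ Av=\hat A\iota v.
\end{equation}
\end{lemma}

\begin{proof}
We first construct $B$ without assuming well-posedness. The rule
$\iota u\mapsto\iota Au$, $u\in D(A)$, is well defined because
$\ker L\subset\ker A$. It gives a densely defined skew-symmetric operator on
$Y$. Let $B$ be its closure.

Since $\lambda_0R_A(\lambda_0)=I+\mathcal C\iota$, we have
$\iota R_A(\lambda_0)=\hat R\iota$ with
$\hat R=\lambda_0^{-1}(I+\iota\mathcal C)$ bounded on $Y$. By density,
$\hat R=(\lambda_0-B)^{-1}$. The estimate in (R) holds at every $z\in\rho(A)$,
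because
\[
AR_A(z)=\big(I+(\lambda_0-z)R_A(z)\big)AR_A(\lambda_0).
\]
As $A$ is real, $-\bar\lambda_0\in\rho(A)$, and the same argument gives
$-\bar\lambda_0\in\rho(B)$. Therefore $\lambda_0+B^+=(\bar\lambda_0+B)^+$ is
injective. It extends the bijection $\lambda_0-B$, so $B^+=-B$. Let $U(t)$ be
the group generated by $B$.

From $\iota\mathcal C=\lambda_0\hat R-I=B\hat R$ we get $\iota\hat A=B$. Suppose
that $\iota v\in D(B)$, and put $w=\lambda_0v-\hat A\iota v$. Then
$\iota w=(\lambda_0-B)\iota v$, and so
\[
R_A(\lambda_0)w=\lambda_0^{-1}(w+\mathcal C\iota w)
=\lambda_0^{-1}(w+\hat A\iota v)=v.
\]
This proves \eqref{E:lift}.

For $u\in D(A)$ let
\[
v(t)=u+\int_0^t\mathcal C\,U(s)(\lambda_0-B)\iota u\,ds
=u+\int_0^t\hat AU(s)\iota u\,ds .
\]
Then $v\in C^1(\R,X)$ and $\iota v(t)=U(t)\iota u$. By \eqref{E:lift},
$v'=Av$. The solution is unique: if a classical solution vanishes at $0$, its
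image in $Y$ solves $y'=By$ and is zero, so $v'=JLv=0$.

A densely defined operator with nonempty resolvent set, whose Cauchy problem
has a unique $C^1$ solution for each datum in its domain, generates a $C^0$
semigroup \cite[Theorem 4.1.3]{Pa}. We apply this to $A$ and to $-A$. Since
$\iota T(t)=U(t)\iota$, the operator $B$ is the one in Lemma \ref{L:U}.
\end{proof}

For any $C^0$ group and any $z\in\rho(A)$,
\begin{equation}\label{E:repr}
T(t)u-u=AR_A(z)\Big(z\int_0^tT(s)u\,ds-T(t)u+u\Big).
\end{equation}
Indeed, the bracket equals $(z-A)\int_0^tT(s)u\,ds$. Under (R), this formula
expresses $T(t)-I$ through the flow on $Y$.

\section{The index theorem}\label{S:index}

\begin{proof}[Proof of Theorem \ref{T:index}]
(i) The map $L_Y:Y\to X^*$ is bounded and injective. Its range is the set of
functionals of finite energy, and $T(-t)^*L_Y=L_YU(t)$.

A vector $y$ lies in $E_\lambda(B)$ exactly when $e^{-\lambda t}U(t)y$ is a
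polynomial in $t$. In the same way, since $A^*$ is the weak-$*$ generator of
$T(t)^*$, a functional $f$ lies in $\bigcup_k\ker(A^*+\lambda)^k$ exactly when
$e^{-\lambda t}T(-t)^*f$ is a polynomial in $t$. By Lagrange interpolation and
the injectivity of $L_Y$, a $Y$-valued function is a polynomial if and only if
its image under $L_Y$ is. Hence
\begin{equation}\label{E:F}
L_Y:E_\lambda(B)\to F_\lambda\quad\text{is a bijection},
\end{equation}
and it preserves the forms by definition. Since $B$ is real,
$\dim Y^u=k_r+2k_c$. Now \eqref{E:index} is Theorem \ref{T:known}(b).

(ii) If $k_r+k_c>0$, choose $y\ne0$ with $By=-\lambda y$ and $\re\lambda>0$.
Then $[\iota T(t)u,y]=e^{\bar\lambda t}[\iota u,y]$. So $\en{T(t)u}$ grows
exponentially unless $[\iota u,y]=0$, and so does $\|T(t)u\|$ by
\eqref{E:basic}. If $k_r+k_c=0$, then $Y=Y^c$.

(iii) We have $L=L_Y\iota$. By \eqref{E:F}, it is enough to study
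$\iota:E_\lambda\to E_\lambda(B)$. Let $\lambda\neq0$. The map is injective,
because $\ker L\subset\ker A$. The operator $B$ is invertible on
$E_\lambda(B)$, and we put $\sigma=\hat AB^{-1}$ on this space. By Lemma
\ref{L:R}, $\iota\sigma y=y$, $\sigma y\in D(A)$, and
$A\sigma y=\hat Ay=\sigma By$. Hence $\sigma y\in E_\lambda$, and $\iota$ is
onto.

If $L$ has a gap, then (R) holds and each $y\in\ker B^k$ has the form
$\iota u$. Repeated use of \eqref{E:lift} gives $u\in D(A^k)$ and
$\iota A^ku=0$. Thus $A^{k+1}u=0$, and $\iota$ maps $E_0$ onto $E_0(B)$ with
kernel $\ker L$.
\end{proof}

\section{Growth in the energy space}\label{S:growth}

In this section \eqref{E:ham} is well-posed and $G(s)=U(s)P$. The space $Y^c$
is a Pontryagin space of index $n^-(L)-\dim Y^u=m$, and $P^+=P$. By Theorem
\ref{T:known}(c), there is a $B$-invariant nonpositive subspace $W\subset Y^c$
of dimension $m$. Let $i\mu_1,\dots,i\mu_m$ be the eigenvalues of $B|_W$,
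repeated according to multiplicity. By \eqref{E:F} and complex conjugation,
\begin{equation}\label{E:mult}
\#\{j:\mu_j=\mu\}=\dim\big(W\cap E_{i\mu}(B)\big)\le k^{\le0}(i\mu)
=k^{\le0}(-i\mu).
\end{equation}
In particular, $\mu_j\in\Lambda$.

\subsection{Polynomial bounds}

\begin{lemma}\label{L:pos}
Let $Z$ be a bounded operator on $Y^c$ that commutes with the group and
vanishes on $W$. Put $Q=ZZ^+P$. Then $\en{U(s)Q}\le\en{Q}$ for all $s\in\R$.
\end{lemma}

\begin{proof}
The form is nonnegative on the orthogonal complement $W^\perp$ of $W$ in $Y^c$.
Otherwise a negative vector of $W^\perp$ would span, together with $W$, a
nonpositive subspace of dimension $m+1$. The range of $Z^+$ lies in $W^\perp$.
Hence $b(x,y)=[Qx,y]=[Z^+Px,Z^+Py]$ is a nonnegative Hermitian form on $Y$, and
it is invariant under $U(s)$. By the Cauchy--Schwarz inequality,
\[
|[U(s)Qx,y]|=|b(U(s)x,y)|\le b(x,x)^{1/2}b(y,y)^{1/2}\le\en{Q}\en{x}\en{y}.
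\qedhere
\]
\end{proof}

Fix $\tau>0$. Put $\zeta_j=e^{i\mu_j\tau}$, and let $S$ be the shift
$Sg(s)=g(s+\tau)$. The operator $Z=\prod_j(U(\tau)-\zeta_j)$ vanishes on $W$ by
the Cayley--Hamilton theorem. For this choice
\[
Q=\prod_j\big(2-\bar\zeta_jU(\tau)-\zeta_jU(-\tau)\big)P,\qquad
\en{Q}\le4^mM(m\tau).
\]
Also $\prod_j(U(\tau)-\zeta_j)^2P=c\,U(m\tau)Q$ with $|c|=1$. Lemma \ref{L:pos}
therefore gives
\begin{equation}\label{E:rec}
\en{\prod_{j=1}^m(S-\zeta_j)^2G(s)}\le4^mM(m\tau),\qquad s\in\R.
\end{equation}
For $m=0$ this reads $\en{G(s)}\le\en{P}$.

\begin{lemma}\label{L:diff}
Let $g$ be a function on $\R$ with values in a Banach space, and let
$|z_1|=\dots=|z_d|=1$. Suppose that $\|g(s)\|\le b$ for $|s|\le d\tau$, and
that $\|\prod_j(S-z_j)g(s)\|\le b$ for all $s$. Then
\[
\|g(s)\|\le2^db\,(1+|s|/\tau)^d .
\]
If no value occurs more than $\ell$ times among the $z_j$, then
$\|g(s)\|\le Cb(1+|s|/\tau)^\ell$, where $C$ depends on the $z_j$.
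\end{lemma}

\begin{proof}
We may assume $d\geq1$. We may also assume $s\ge0$, after replacing $g(s)$ by
$g(-s)$ and $z_j$ by $\bar z_j$. Fix $s_0\in[0,\tau)$ and put
$g_n=g(s_0+n\tau)$. The coefficients of the formal power series
$\prod_j(1-z_jx)\sum_{n\ge0}g_nx^n$ have norm at most $2^db$. This follows from
the first hypothesis for $n<d$ and from the second for $n\ge d$. Write
$\prod_j(1-z_jx)^{-1}=\sum_kc_kx^k$. Then
$\|g_n\|\le2^db\sum_{k\le n}|c_k|$. We always have
$\sum_{k\le n}|c_k|\le\binom{n+d}{d}\le(1+n)^d$. Partial fractions give
$|c_k|\le C(1+k)^{\ell-1}$, which proves the second bound.
\end{proof}

\begin{proposition}\label{P:poly}
Inequality \eqref{E:doubling} holds. With $N$ as in \eqref{E:N} and
$V(t)=\int_0^tG(s)\,ds$,
\[
\en{G(t)}+\en{V(t)}\le C(1+|t|)^N,\qquad t\in\R .
\]
\end{proposition}

\begin{proof}
For $m=0$, \eqref{E:doubling} is contained in \eqref{E:rec}. For $m\ge1$, apply
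\eqref{E:rec} and Lemma \ref{L:diff} with $\tau=t/(2m)$, $d=2m$ and
$b=4^mM(t)$.

Next choose $\tau$ with $\tau|\mu_j|<\pi$ for all $j$. Then distinct $\mu_j$
give distinct $\zeta_j$, and $\zeta_j=1$ only if $\mu_j=0$. Since
$(S-1)V(s)=G(s)V(\tau)$, \eqref{E:rec} shows that
$(S-1)\prod_j(S-\zeta_j)^2V$ is bounded. By \eqref{E:mult}, every root of
$(z-1)\prod_j(z-\zeta_j)^2$ has multiplicity at most $N$. Lemma \ref{L:diff}
now applies to both $G$ and $V$.
\end{proof}

\subsection{A trace inequality}

\begin{lemma}\label{L:trace}
For $x\in Y^c$, $\ep>0$ and $s\in\R$,
\[
|[U(s)x,x]|\le e^{\ep|s|}\Big([x,x]+8m\ep\sup_{\re\lambda=\ep}|[R(\lambda)x,x]|\Big).
\]
\end{lemma}

\begin{proof}
Put $r(\eta)=R(\ep+i\eta)x$ and $F(\eta)=[r(\eta),x]$. The function $F$ is
bounded, and $r\in L^2(\R,Y)$ by Plancherel's theorem. From
$x=(\ep+i\eta-B)r(\eta)$ and $B^+=-B$ we get
\begin{equation}\label{E:pick}
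[r(\eta),r(\eta')]=\frac{F(\eta)+\overline{F(\eta')}}{2\ep+i(\eta-\eta')}.
\end{equation}
In particular, $\re F=\ep[r,r]\in L^1(\R)$.

Let $\Omega=\{\eta:\re F(\eta)<0\}$, and define $\Phi:L^2(\Omega)\to Y$ by
$\Phi h=\int_\Omega h\,r\,d\eta$. This operator is Hilbert--Schmidt. So
$\mathcal N=\Phi^*\Sigma\Phi$ is self-adjoint and of trace class, with
\[
\operatorname{tr}\mathcal N=\int_\Omega[r,r]\,d\eta
=\frac1\ep\int_\Omega\re F\,d\eta .
\]
We have $(\mathcal Nh,h)=[\Phi h,\Phi h]$ and $\Phi h\in Y^c$. Hence
$\mathcal N$ has at most $m$ negative eigenvalues, and
$\operatorname{tr}\mathcal N\ge-m\|\mathcal N\|$. By \eqref{E:pick},
\[
(\mathcal Nh,h)=2\re\iint
\frac{F(\eta)h(\eta)\overline{h(\eta')}}{2\ep+i(\eta-\eta')}\,d\eta\,d\eta'.
\]
Convolution with $(2\ep+i\eta)^{-1}=\int_0^\infty e^{-2\ep s-i\eta s}ds$ has
norm $2\pi$ on $L^2(\R)$. Thus $\|\mathcal N\|\le4\pi\|F\|_\infty$, and
\begin{equation}\label{E:neg}
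\int_\Omega|\re F|\,d\eta\le4\pi m\ep\|F\|_\infty .
\end{equation}

The function $\psi(s)=e^{-\ep|s|}[U(s)x,x]$ is continuous and integrable, and
$\psi(-s)=\overline{\psi(s)}$. Its Fourier transform is therefore $2\re F$. By
Fourier inversion,
\[
|\psi(s)|\le\frac1\pi\int_\R|\re F|\,d\eta
=\psi(0)+\frac2\pi\int_\Omega|\re F|\,d\eta ,
\]
and \eqref{E:neg} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:kreiss}}

Since $\ep R(\ep)\to P$ strongly as $\ep\to\infty$, we have
$\en{P}\le K_\Lambda(t)\le K(t)$. Let $|s|\le t$ and $y\in Y$. Lemma
\ref{L:trace}, with $x=Py$ and $\ep=1/t$, gives
\[
|(\Sigma G(s)y,y)_Y|\le e(1+8m)K(t)\en{y}^2.
\]
On a complex Hilbert space the norm of an operator is at most twice its
numerical radius. This proves \eqref{E:kreiss}. Its optimality is shown in
Subsection \ref{SS:const}.

Inequality \eqref{E:doubling} was proved in Proposition \ref{P:poly}. Together
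with $R(\lambda)=\int_0^\infty e^{-\lambda s}G(s)\,ds$, it gives
\[
K_\Lambda(t)\le K(t)\le\int_0^\infty e^{-r}M(rt)\,dr\le C_mM(t).
\]

It remains to prove $K(t)\le C_mK_\Lambda(t)$. Fix $\lambda$ with
$\ep=\re\lambda\ge1/t$, and let $\nu_j=(j+1)\ep$. On $Y^c$ define
\[
Z=\prod_{j=1}^m(B-i\mu_j)(B-i\mu_j-\nu_j)^{-1}.
\]
This operator is bounded and vanishes on $W$. We have $ZZ^+=q(B)$, where
\[
q(z)=\prod_p\frac{z-i\im p}{z-p}=1+\sum_p\frac{c_p}{p-z}
\]
and $p$ runs over the $2m$ points $i\mu_j\pm\nu_j$. These points are at
distance at least $\ep$ from each other and from $\lambda$, and
$|\re p|\le(m+1)\ep$. Each factor of $q$ equals $1+\re p/(z-p)$. Therefore
\[
|c_p|\le C_m\ep,\qquad |q(\lambda)|^{-1}\le(m+2)^{2m}.
\]
Since $R(p)^+=-R(-\bar p)$, we have $\ep\en{R(p)}\le K_\Lambda(t)$ for each
$p$. So $Q=P+\sum_pc_pR(p)$ satisfies $\en{Q}\le C_mK_\Lambda(t)$. Integrating
the bound of Lemma \ref{L:pos} against $e^{-\lambda s}$ gives
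$\ep\en{R(\lambda)Q}\le\en{Q}$. By the resolvent identity,
\[
q(\lambda)R(\lambda)=R(\lambda)Q+\sum_p\frac{c_p}{p-\lambda}R(p).
\]
Hence $\ep\en{R(\lambda)}\le C_mK_\Lambda(t)$, and \eqref{E:exact} follows. \qed

\section{Exponential trichotomy}\label{S:tri}

\begin{proof}[Proof of Theorem \ref{T:iff}(i)]
Assume \eqref{E:LY}. Put $Y^h=Y^u\oplus Y^s$ and $E^c=\iota^{-1}(Y^c)$. The
space $E^c$ is closed and invariant, and it is the kernel of
$\pi=(I-P)\iota:X\to Y^h$. The map $\pi$ is onto, because $\iota X$ is dense
and $\dim Y^h<\infty$.

For $u\in E^c$, Proposition \ref{P:poly} gives
$\en{T(t)u}\le C(1+|t|)^N\|u\|$. Iterating \eqref{E:LY}, we obtain
\[
\|T(\pm n\tau)u\|\le e^{\eta n\tau}\Big(\|u\|
+C\sum_{k<n}e^{-\eta k\tau}\en{T(\pm k\tau)u}\Big)\le C_\eta e^{\eta n\tau}\|u\|.
\]
So the growth on $E^c$ is subexponential in both time directions, and the
spectrum of $T(1)|_{E^c}$ lies on the unit circle.

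Let $\chi$ be the characteristic polynomial of $U(1)|_{Y^h}$. It has no zero on
the unit circle. The operator $\chi(T(1))$ maps $X$ into $E^c$ and is
invertible on $E^c$. Hence $X=E^c\oplus E^h$, where $E^h=\ker\chi(T(1))$ is
invariant under $T(t)$. Also $\iota E^h\subset\ker\chi(U(1))=Y^h$. So $\iota$
coincides with $\pi$ on $E^h$ and is an isomorphism from $E^h$ onto $Y^h$. Let
$E^u,E^s\subset E^h$ be the preimages of $Y^u,Y^s$. This gives a trichotomy. By
Theorem \ref{T:known}(a), it has the properties in Theorem \ref{T:tri}(i).

Conversely, suppose that a trichotomy exists, and put $E^h=E^u\oplus E^s$. For
$u\in E^c$ and $v\in E^s$ we have $[u,v]=[T(t)u,T(t)v]\to0$ as $t\to+\infty$.
The same argument applies to $E^u$ with $t\to-\infty$. Thus $E^c$ and $E^h$ are
$L$-orthogonal. Vectors of $\ker L$ are fixed by $T(t)$, so they lie in $E^c$.
It follows that the form is non-degenerate on $E^h$. The component $u^h$ of $u$
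in $E^h$ is then determined by the numbers $[u,v]$, $v\in E^h$, and so
$\|u^h\|\le C\en{u}$. Consequently
\[
\|T(\pm\tau)u\|\le C_\eta e^{\eta\tau/2}\|u\|+C_\tau\en{u},
\]
which gives \eqref{E:LY} for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tri}]
The system is well-posed by Lemma \ref{L:R}. By \eqref{E:repr} with
$z=\lambda_0$, we have $\|T(t)u-u\|\le C_t\en{u}$. So \eqref{E:LY} holds, and
the preceding proof gives a trichotomy satisfying (i), with
$E^c=\iota^{-1}(Y^c)$. For $u\in E^c$, \eqref{E:repr} reads
\[
T(t)u=u+\mathcal C\big(\lambda_0V(t)-G(t)+P\big)\iota u .
\]
Thus (ii) follows from Proposition \ref{P:poly}. The spaces $E^u$ and $E^s$ are
finite dimensional and invariant, so they lie in every $D(A^k)$. Since $A$
commutes with $T(t)$ and with the three projections, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iff}(ii)]
Identify $X^*$ with $X$. Since $\ran L$ is not closed and $n^-(L)<\infty$,
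there are positive $s_k\in\sigma(L)$ with $s_{k+1}\le s_k/(4k)$, $k\ge1$. Let
$\Pi_k$ be the spectral projection of $L$ for $[\frac34s_k,\frac54s_k]$. These
intervals are disjoint. Choose unit vectors $w_k\in\Pi_kX$, and put
$a_k=[w_k,w_k]$. Then
\[
[w_j,w_k]=a_k\delta_{jk},\qquad a_{k+1}\le a_k/k,\qquad
|[u,w_k]|\le2a_k\|\Pi_ku\|.
\]
Divide the positive integers into the blocks $I_n=\{n^2,\dots,(n+1)^2-1\}$.
Define
\[
Jf=\sum_n\ \sum_{k,\,k+1\in I_n}a_k^{-1}
\big((f,w_k)w_{k+1}-(f,w_{k+1})w_k\big)
\]
on the maximal domain. This is an orthogonal sum of antisymmetric matrices and
a zero operator, so $J^*=-J$. Since $\sum_k\|\Pi_ku\|^2\le\|u\|^2$, the
operator $A=JL$ is everywhere defined and bounded. Moreover,
\[
Aw_k=w_{k+1}-\frac{a_k}{a_{k-1}}w_{k-1},
\]
where terms outside the block of $k$ are omitted.

The unit vectors $u_n=|I_n|^{-1/2}\sum_{k\in I_n}w_k$ satisfy
$\|Au_n-u_n\|\to0$. Hence $\|T(\tau)u_n\|\to e^\tau$ for each $\tau$. Also
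$[u_n,u_n]\to0$ and $u_n\to0$ weakly, so $\en{u_n}\to0$. Thus \eqref{E:LY}
fails for every $\eta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:32}]
Here constants depend only on $L$ and $\en{P}$, and $R_A$ denotes the resolvent
on $E^c$. We may assume $E^c\neq\{0\}$, so that $k:=K_X(t)\ge1$. By
\eqref{E:gap}, every $y\in Y^c$ equals $\iota u$ for some $u\in E^c$ with
$\|u\|\le C\en{y}$.

Put $\ep=1/t$. Then $\|AR_A(2\ep)\|\le2k$. For $|\re\lambda|=\ep$,
\[
AR_A(2\ep)R_A(\lambda)=2\ep\,\frac{R_A(\lambda)-R_A(2\ep)}{2\ep-\lambda}
-R_A(\lambda),
\]
and this operator has norm at most $4k/\ep$.

Fix $f\in X^*$ with $\|f\|\le1$. The functional
$u\mapsto\langle f,AR_A(2\ep)u\rangle$ on $E^c$ vanishes on $\ker L$. So it
equals $[\iota u,g]$ for some $g\in Y^c$ with $\en{g}\le Ck$. For $y\in Y^c$
and $|\re\lambda|=\ep$, the bounds above give
\[
\ep|[R(\lambda)y,y]|\le Ck\en{y}^2,\qquad
\ep|[R(\lambda)y,g]|\le Ck\en{y}.
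\]
Since $R(\lambda)^+=-R(-\bar\lambda)$, the second bound also holds for
$[R(\lambda)g,y]$. Taking $y=g$ in it gives $\ep|[R(\lambda)g,g]|\le Ck^2$.

Now let $u\in E^c$ with $\|u\|\le1$, and let $y=\iota u$. For $\omega^4=1$ put
$x_\omega=k^{1/4}y+\omega k^{-1/4}g$. Then
\[
|[x_\omega,x_\omega]|+\ep\sup_{\re\lambda=\ep}|[R(\lambda)x_\omega,x_\omega]|
\le Ck^{3/2}.
\]
By Lemma \ref{L:trace} and polarization, for $|s|\le t$,
\[
|[U(s)y,g]|=\frac14\Big|\sum_{\omega^4=1}\omega\,[U(s)x_\omega,x_\omega]\Big|
\le Ck^{3/2}.
\]
By \eqref{E:repr} with $z=2\ep$,
\[
\langle f,T(s)u-u\rangle=2\ep\int_0^s[U(s')y,g]\,ds'-[U(s)y,g]+[y,g].
\]
This proves \eqref{E:32}.

If $\sigma(A)\subset i\R$, then $E^c=X$, and \eqref{E:32} shows that the
resolvent bound implies boundedness. The converse follows from the Laplace
formula for the resolvent. The optimality of $3/2$ is shown in Subsection
\ref{SS:const}.
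\end{proof}

\section{Sharpness and counterexamples}\label{S:ex}

Several examples below specify $L$ and $A$ rather than $J$. In each of them $X$
is a Hilbert space, $L$ has a gap, $A$ is bounded, $LA+A^*L=0$, and $A$ vanishes
on $\ker L$. Then $A=JL$ with the antisymmetric operator
$J=AL^\dagger-(\Pi AL^\dagger)^*$. Here $\Pi$ is the orthogonal projection onto
$\ker L$, and $L^\dagger$ is the inverse of $L$ on $(\ker L)^\perp$, extended by
zero.

\subsection{The exponent $N$}\label{SS:N}

On $\R^{2k+2}$, with basis $b_j$, let $Ab_j=b_{j+1}$, $Ab_{2k+2}=0$ and
$[b_i,b_j]=(-1)^{i-k-1}\delta_{i+j,2k+2}$. Then $n^-(L)=k_0^{\le0}=k$, and the
group grows like $t^{2k+1}$.

Now take the quotient by $\ker L=\R b_{2k+2}$, complexify, add $i\mu$ to the
generator, and regard the result as a real system. For $\mu>0$ it has
$k^{\le0}(i\mu)=k$ and grows like $t^{2k}$. Direct sums of these blocks and of
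hyperbolic blocks attain \eqref{E:N} for any prescribed indices.

\subsection{The count in $X$ can fail}\label{SS:count}

\textit{At $\lambda=0$, even with bounded $J$.} Let $X=\R\oplus L^2(0,1)$ and
$L(a,v)=(-a,\xi v(\xi))$, so that $n^-(L)=1$. Let $f=(1,\frac12\xi^{1/2})$.
Then $f\notin\ran L$, but $f$ has finite energy and
$\langle L^{-1}f,f\rangle=-\frac34$. Let $J$ be bounded and antisymmetric with
kernel $\R f$. Then $f\in F_0$, so $k_0^{\le0}=1$ and all other indices vanish.
But $JL$ is injective. The count with the spaces $E_\lambda$ therefore gives
$0$ instead of $1$.

\medskip
\textit{At $\lambda>0$, without} (R). Let $X=L^2(\R,\cosh x\,dx)$, paired with
its dual by $\int fu\,dx$. The map
$u\mapsto\frac12\int\operatorname{sgn}(x-x')u(x')\,dx'$ from $X$ to $X^*$ is
bounded, antisymmetric and injective. Its inverse $J=\partial_x$ thus satisfies
$J^*=-J$. Let $Lu=u-(u,\phi)_{L^2}\phi$, where $0\le\phi\in C_c^\infty$ and
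$\|\phi\|_{L^2}>1$. Then $n^-(L)=1$ and $Y=L^2(\R)$. The system is well-posed,
because $JL$ is a bounded perturbation of the generator of translations.

The operator $B$ has an eigenvalue $\lambda>0$, determined by
\[
\frac1{2\pi}\int\frac{\xi^2}{\lambda^2+\xi^2}|\hat\phi(\xi)|^2d\xi=1,
\]
with eigenfunction $(\lambda-\partial_x)^{-1}\phi'$. So $k_r=1$ and all other
indices vanish. To the left of the support of $\phi$, the eigenfunction is a
nonzero multiple of $e^{\lambda x}$. Choose the amplitude of $\phi$ so that
$\lambda<\frac12$. Then the eigenfunction is not in $X$, and the count with the
spaces $E_\lambda$ again gives $0$.

\subsection{The constants in Theorems \ref{T:kreiss} and \ref{T:32}}
\label{SS:const}

Let $n$ be even. Regard $H=\C^n$ as a real Hilbert space, and put
\[
D=\operatorname{diag}(i\pi j)_{j=1}^n,\qquad
\Gamma=\operatorname{diag}((-1)^j)_{j=1}^n,\qquad h=n^{-1/2}(1,\dots,1).
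\]
The function
\[
\varphi(t)=(\Gamma h,e^{tD}h)=\frac1n\sum_{j=1}^n(-1)^j\cos\pi jt
\]
satisfies $\varphi(0)=\varphi'(0)=0$ and $\varphi(1)=1$. The total variation of
$\omega\mapsto(\lambda\pm i\omega)^{-1}$ on $\R$ is $\pi/|\re\lambda|$. Pairing
consecutive terms therefore gives
\begin{equation}\label{E:abel}
\re\lambda\,\Big|\int_0^\infty e^{-\lambda t}\varphi(\pm t)\,dt\Big|\le\frac\pi n,
\qquad\re\lambda>0 .
\end{equation}

On $X=\R^3\times H\ni(x_0,x_1,x_2,z)$ take the energy $2x_1x_2+(\Theta z,z)$,
where $\Theta=I$ or $\Theta=\Gamma$. With $\alpha=nh$ and $\beta=n^2\Gamma h$,
consider
\[
\dot x_0=(\beta,Dz),\qquad \dot x_1=(\Theta\alpha,Dz),\qquad \dot x_2=0,\qquad
\dot z=D(z+x_2\alpha).
\]
The energy is conserved. Since $(\Theta\alpha,D\alpha)=(\beta,D\alpha)=0$, the
solution is
\begin{gather*}
z(t)-z=(e^{tD}-I)(z+x_2\alpha),\\
x_0(t)-x_0=(\beta,z(t)-z),\qquad x_1(t)-x_1=(\Theta\alpha,z(t)-z).
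\end{gather*}
The group is bounded, so $P=I$.

First take $\Theta=\Gamma$ and delete $x_0$. Then $m=n+1$, and the Euclidean
norm is an energy norm. The entry of $T(t)$ from $x_2$ to $x_1$ is
$n^2\varphi(t)$. All other blocks are $O(n)$, uniformly in $t$. By
\eqref{E:abel}, $K(1)\le Cn$, while $M(1)\ge n^2$. So the factor in
\eqref{E:kreiss} must grow linearly in $m$.

Next take $\Theta=I$ and keep $x_0$. Then $n^-(L)=\dim\ker L=1$. The entry from
$x_2$ to $x_0$ is $n^3\varphi(t)$, and all other blocks are $O(n^2)$. Hence
$K_X(1)\le Cn^2$ and $\|T(1)\|\ge n^3$. If we enlarge $H$ to $\ell^2$, with
$D=0$ on the new coordinates, then $X$ and $L$ do not depend on $n$. So the
exponent $3/2$ in \eqref{E:32} is optimal.

\subsection{Non-integer rates}

Let $0<\gamma<2$ and $H=L^2((0,1),\C)$, regarded as a real space. Let $D$ be
multiplication by $i\xi$, and let $\phi=\xi^{(1-\gamma)/2}$. On $\R^2\times H$,
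with energy $2x_1x_2+\|z\|^2$, consider
\[
\dot x_1=-(\phi,z),\qquad\dot x_2=0,\qquad\dot z=Dz+x_2\phi .
\]
The entry of $T(t)$ from $x_2$ to $x_1$ is
$-\int_0^1(1-\cos t\xi)\,\xi^{-1-\gamma}d\xi$, which is of order $t^\gamma$. The
other blocks are $O(1+t^{\gamma/2})$. Since $\phi/\xi\notin H$, the only
eigenvalue is $0$, and $E_0$ is the $x_1$-axis. All these systems have the same
indices and no Jordan chain, yet $\|T(t)\|$ is of order $t^\gamma$ as
$t\to\infty$.

\section{Hamiltonian PDE models}\label{S:pde}

\subsection{Schr\"odinger equations with nonzero conditions at infinity}

The linearization at a bounded traveling wave in $\R^d$ has
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
L=-\Delta+c\begin{pmatrix}0&-1\\1&0\end{pmatrix}\partial_{x_1}+V(x),
\]
where $V$ is a bounded symmetric matrix. Take $X=H^1(\R^d,\R^2)$ and
$D(J)=H^1\subset H^{-1}$. Proposition \ref{P:R}(c) applies, with $Q$ a large
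multiple of the inclusion $H^1\subset H^{-1}$. Hence Theorem \ref{T:tri} holds
in $H^1$ whenever $n^-(L)<\infty$. For $d=2$, \cite[Section 11.6]{LZ} obtains
the trichotomy in an abstract completion of $H^1$.

Suppose that $n^-(L)=1$. Then there are two cases. If $k_0^{\le0}=0$, there is
exactly one unstable eigenvalue, it is simple, its eigenfunction lies in $H^1$,
and the growth on $E^c$ is at most linear. If $k_0^{\le0}=1$, then
$\|e^{tJL}\|_{H^1\to H^1}\le C(1+|t|)^3$.

\subsection{Long wave models at the limiting speed}

Let $J=\partial_x$ and $L=\mathcal M+V(x)$ on $X=H^{\sigma/2}(\R)$, $\sigma>0$.
Here $V$ is real and bounded. The Fourier multiplier $\mathcal M$ has a real,
even, locally bounded symbol $a(\xi)$, comparable to $|\xi|^\sigma$ for large
$|\xi|$. We have $D(J)=H^{1+\sigma/2}$, and for $\lambda>0$ the operator
$\lambda-\mathcal M\partial_x$ is an isomorphism from $D(J)$ onto
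$X^*=H^{-\sigma/2}$. Moreover,
\[
\|V\partial_x(\lambda-\mathcal M\partial_x)^{-1}\|_{X^*\to X^*}
\le\|V\|_\infty\sup_\xi
\frac{|\xi|(1+\xi^2)^{\sigma/4}}{(\lambda^2+\xi^2a(\xi)^2)^{1/2}}
\longrightarrow0\qquad(\lambda\to\infty).
\]
So $\rho(LJ)\neq\emptyset$, and Proposition \ref{P:R}(b) applies. Theorems
\ref{T:index} and \ref{T:tri} therefore hold in $H^{\sigma/2}$ whenever
$n^-(L)<\infty$. This includes KdV type equations with $\inf a=0$ and $V\to0$ at
infinity, for which $0$ lies in the essential spectrum of $L$.

\end{document}
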